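# The inverse Kasteleyn operator of the $Z$-invariant Ising model via straight lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier, de Tilière and Raschel proved a local formula for an inverse of the Kasteleyn operator attached to the $Z$-invariant Ising model. They also showed that, away from criticality, it is the only bounded inverse. We give a short proof of their theorem for every elliptic modulus with $k^2\in(-\infty,1)$. An inequality inside a single rhombus shows that certain piecewise affine functions are monotone along straight lines. This both locates the poles of the integrand and bounds its modulus, so that no train-tracks, minimal paths or saddle points are needed. The proof also gives exponential decay with constants depending on $k$ alone.

## 1. Introduction

Baxter's $Z$-invariant Ising model [Bax] lives on an isoradial graph $\mathsf G$. Its coupling constants depend on the angles of the embedding and on an elliptic modulus $k$, the critical value being $k=0$. Fisher's correspondence [Fi, Du] turns it into a dimer model on a decorated graph $\mathsf G^{\mathrm F}$, whose correlations are computed from the inverse of the Kasteleyn operator $\mathsf K$.

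Building on [Ke, BdT, BdTR1], Boutillier, de Tilière and Raschel obtained the following description of this inverse, which is the main theorem of [BdTR2]. The full statement is Theorem 5 below.

**Theorem 1** ([BdTR2]). *For explicit local functions $\mathsf f$ and $\mathsf e$, vertical contours $\Gamma_{xy}$ and constants $C_{xy}\in\{0,\pm\frac14\}$, the matrix*
$$M_{xy}=\frac{ik'}{8\pi}\int_{\Gamma_{xy}}\mathsf f_x(u+2K)\,\mathsf f_y(u)\,\mathsf e_{(\mathbf x,\mathbf y)}(u)\,du+C_{xy}$$
*is an inverse of $\mathsf K$. If $k\ne0$, no other inverse has bounded coefficients.*

The integrand lies in the kernel of $\mathsf K$ by an addition formula. The work is in the two remaining points: the contours of neighbouring vertices must be compared, and $M$ must be shown to decay.

We deduce both from Lemma 7, which says the following. Suppose that a function is affine on each rhombus, and that its increment along a rhombus edge is an odd nondecreasing function of the projection of that edge on a fixed direction. Then the function is nondecreasing in that direction. The order of vanishing of $\mathsf e$ has this form, and so does $-\log|\mathsf e|$.

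**Remark 2.**

- *The original proof.* In [BdTR2] the poles are encoded by modified minimal paths, and the contours come from Lemmas 17 and 18 of [BdT]. Their compatibility is taken from [Ke, BdT] in the generic case and checked case by case near the diagonal. Uniqueness rests on the saddle-point analysis of [BdTR1]. None of these steps is used here, and the only results we quote are the classical identities of Appendix A.

- *Later approaches.* De Tilière [dT], following Dubédat [Du], expresses the inverse on $\mathsf G^{\mathrm F}$ through the inverse on a bipartite graph and through massive Green functions. Boutillier, Cimasoni and de Tilière [BCdT] invert general elliptic bipartite operators using the combinatorics of train-tracks. Chelkak, Izyurov and Mahfouf [CIM, Section 5] construct the corresponding fermionic kernel and derive its asymptotics. To reach Theorem 1 along these routes, one passes to another operator, for which contours and decay must again be established. We work on $\mathsf G^{\mathrm F}$ directly.

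- *What is borrowed.* The formula is that of [BdTR2], and so are the computations in Proposition 4 and Lemma 9, the passage to the function $H$, and the deduction of uniqueness from decay. Integrating kernel functions along a contour is Kenyon's method. Kenyon also noticed that the direction joining the two vertices is free of poles, and he estimated the critical integrand along it for periodic graphs [Ke, Sections 4.2–4.3]. The same direction is used in [BdTR1]. The functions $h_\gamma$ below are the coordinates of the usual lift of a rhombic tiling to a cubic lattice [dB, BMS].

- *What is added.* The new ingredients are Lemma 7 and its use between whole cells of the tiling, in Lemma 8 and Section 3.3. They reduce the inversion to the single identity (9). They also give the bound (7), whose constants do not depend on the graph.

**Outline of the paper.**

- **Section 2.** Isoradial graphs and the Fisher graph, drawn inside the rhombic tiling.
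- **Section 3.** Kernel functions, statement of the theorem, the monotonicity lemma, inversion, decay and uniqueness.
- **Appendices.** Elliptic identities, two integrals, consistency of the angles, and agreement of our contours with those of [BdTR2].

## 2. The model and its geometry

### 2.1 Isoradial graphs, directions and cells

Fix $k$ with $k^2\in(-\infty,1)$ and put $k'=\sqrt{1-k^2}$. Let $K$ and $K'$ be the complete elliptic integral of the first kind and its complementary integral. For $k^2<0$ we write $K'$ for the real part of the latter, which does not change the torus
$$\mathbb T(k)=\mathbb C/(4K\mathbb Z+4iK'\mathbb Z).$$
For $k=0$ we have $K'=\infty$, and $\mathbb T(0)$ is a cylinder.

Angles are measured so that a full turn is $4K$. A *direction* is a point $\alpha$ of the real axis $\mathbb R/4K\mathbb Z$ of $\mathbb T(k)$, and $\vec\alpha=e^{i\pi\alpha/(2K)}$ is the corresponding unit vector.

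Let $\mathsf G$ be an infinite, locally finite *isoradial graph*. Its faces cover the plane, and each is inscribed in a unit circle whose centre is interior to the face. Joining each centre to the vertices of its face gives the *diamond graph* $\mathsf G^\diamond$, a tiling by unit rhombi.

Each edge $e$ of $\mathsf G$ is a diagonal of one rhombus, whose angle at the endpoints of $e$ is $2\theta_e\in(0,2K)$. In particular, all degrees are at least $3$. As in [BdTR2], the $\theta_e$ are assumed to stay bounded away from $0$ and $K$. We use this only in the last paragraph of Section 3.3.

A *cell* is either an open rhombus or an edge of $\mathsf G^\diamond$ without its endpoints. An edge counts as its own only side. Cells are convex and pairwise disjoint.

### 2.2 The Fisher graph and its Kasteleyn operator

The graph $\mathsf G^{\mathrm F}$ has a vertex *of type $\mathsf w$* at the midpoint of each edge of $\mathsf G^\diamond$. On each edge $e=\mathbf x\mathbf x'$ of $\mathsf G$ it has two vertices *of type $\mathsf v$*, which we place at
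$$v=\tfrac13(2\mathbf x+\mathbf x'),\qquad v'=\tfrac13(\mathbf x+2\mathbf x').$$

The following notation is kept throughout. Let $R$ be the open rhombus of $e$, and $\theta=\theta_e$. Let $a$ and $b$ be the midpoints of the two sides of $R$ at $\mathbf x$, with $a,v,b$ in counterclockwise order. Define $a',b'$ in the same way at $\mathbf x'$.

The edges of $\mathsf G^{\mathrm F}$ are the sides of the triangles $(a,v,b)$, with weight $1$, and the segments $vv'$, with weight
$$\nu=\frac{\operatorname{sn}\theta}{1+\operatorname{cn}\theta}\in(0,1).$$
The triangles around $\mathbf x$ form its *decoration*, and their edges $ab$ form its *inner cycle*. For vertices $x,y$ of $\mathsf G^{\mathrm F}$, we write $\mathbf x,\mathbf y$ for the centres of their decorations, and $\sigma_x,\sigma_y$ for the cells containing them.

Fix an *admissible* orientation of $\mathsf G^{\mathrm F}$, that is, one in which every face has an odd number of clockwise edges. The *Kasteleyn operator* $\mathsf K$ is the skew-symmetric matrix in which $\mathsf K_{xy}$ is the weight of $xy$ if $x\to y$, and $\mathsf K_{xy}=0$ if $x,y$ are not adjacent.

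## 3. Inverting the Kasteleyn operator

### 3.1 A family of functions in the kernel

For $a$ of type $\mathsf w$ in the decoration of $\mathbf x$, let $\alpha_a$ be the direction of $a-\mathbf x$. These directions are lifted to $\mathbb R/8K\mathbb Z$ by the rules
$$\alpha_b=\alpha_a+2\theta+4K\operatorname{co}(b,a),\qquad \alpha_{a'}=\alpha_a+2K+4K\operatorname{co}(a,v,v',a'),\tag{1}$$
where $\operatorname{co}$ counts the steps of a path that follow the orientation.

**Lemma 3.** *The rules (1) are consistent.*

The proof is in Appendix C. Following [BdTR1, BdTR2], set
$$\mathsf f_a(u)=\operatorname{nc}\tfrac{u-\alpha_a}2,\qquad \mathsf f_v=\mathsf K_{va}\mathsf f_a+\mathsf K_{bv}\mathsf f_b,\qquad \mathsf e_\alpha(u)=i\sqrt{k'}\operatorname{sc}\tfrac{u-\alpha}2 .$$
The *massive exponential* $\mathsf e_{(\mathbf x,\mathbf y)}$ is the product of the $\mathsf e_\alpha$ over the steps $\vec\alpha$ of a path of $\mathsf G^\diamond$ from $\mathbf x$ to $\mathbf y$. By (A.1) we have $\mathsf e_\alpha\mathsf e_{\alpha+2K}=1$, so the path does not matter. Put
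$$\mathsf g_{xy}(u)=\mathsf f_x(u+2K)\,\mathsf f_y(u)\,\mathsf e_{(\mathbf x,\mathbf y)}(u).$$

Each term of $\mathsf g_{xy}$ has two factors $\operatorname{nc}$ and an even number of factors $\operatorname{sc}$. Hence $\mathsf g_{xy}$ is meromorphic on $\mathbb T(k)$, and all its poles are real. For $k=0$ it is $O(e^{-|\operatorname{Im}u|})$, so contours can be moved as on a torus. For a direction $\phi$ which is not a pole, let
$$I_{xy}(\phi)=\frac{ik'}{8\pi}\int_{\phi-2iK'}^{\phi+2iK'}\mathsf g_{xy}(u)\,du .$$
Since $\mathsf f_y(u+4K)=-\mathsf f_y(u)$ and $\mathsf e_{(\mathbf y,\mathbf x)}(u+2K)=\mathsf e_{(\mathbf x,\mathbf y)}(u)$, we have
$$\mathsf g_{yx}(u+2K)=-\mathsf g_{xy}(u),\qquad I_{yx}(\phi+2K)=-I_{xy}(\phi).\tag{2}$$

**Flips.** To *flip* a vertex $z$ is to reverse its edges and, if $z$ has type $\mathsf w$, to add $4K$ to $\alpha_z$. A flip preserves admissibility and (1). It multiplies $\mathsf f_z$, and the row and column $z$ of $\mathsf K$, by $-1$.

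Call a triangle *normalized* if $a\to b\to v\to a$. Any triangle can be normalized by flipping, if necessary, first either one of $a,b$ and then $v$. For a normalized triangle we write $\alpha=\alpha_a$ and $\beta=\alpha_b=\alpha+2\theta$, and we have $\mathsf f_v=\mathsf f_a+\mathsf f_b$.

**Proposition 4.** *Fix $y$ and $u$. At a normalized triangle, the function $\psi(x)=\mathsf g_{xy}(u)$ satisfies*
$$\psi(v)=\psi(a)+\psi(b),\qquad \psi(a)-\psi(b)+\mathsf K_{vv'}\psi(v')=0.\tag{3}$$
*So does $\psi(x)=I_{xy}(\phi)$, whenever its four values are defined.*

*Proof.* The first relation follows from $\mathsf f_v=\mathsf f_a+\mathsf f_b$. By (2), the second amounts to
$$\mathsf f_a-\mathsf f_b+\mathsf K_{vv'}\,\mathsf f_{v'}\,\mathsf e_{(\mathbf x,\mathbf x')}=0.$$
Normalize $(a',v',b')$, and flip its three vertices if necessary so that $v'\to v$. Then $\mathsf K_{vv'}=-\nu$, $\alpha_{a'}=\alpha-2K$ and $\alpha_{b'}=\beta-2K$. With $\xi=\frac{u-\alpha}2$ and $\eta=\frac{u-\beta}2=\xi-\theta$, (A.1) gives
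$$\mathsf f_a-\mathsf f_b=\frac{\operatorname{cn}\eta-\operatorname{cn}\xi}{\operatorname{cn}\xi\operatorname{cn}\eta},\qquad \mathsf f_{v'}\,\mathsf e_{(\mathbf x,\mathbf x')}=\frac{\operatorname{sn}\xi\operatorname{dn}\eta+\operatorname{sn}\eta\operatorname{dn}\xi}{\operatorname{cn}\xi\operatorname{cn}\eta}.$$
Subtracting the instances $(s,t)=(\xi,\theta)$ and $(s,t)=(\eta,-\theta)$ of (A.2) yields the required identity
$$(1+\operatorname{cn}\theta)(\operatorname{cn}\eta-\operatorname{cn}\xi)=\operatorname{sn}\theta\,(\operatorname{sn}\xi\operatorname{dn}\eta+\operatorname{sn}\eta\operatorname{dn}\xi).$$
The last assertion follows by integration. $\square$

### 3.2 The local formula

**Poles.** Let $P_{xy}$ be the finite set of poles of the three factors of $\mathsf g_{xy}$ that remain after cancellation with the zeros of the exponential. Precisely, $\gamma\in P_{xy}$ when the order of vanishing of $\mathsf e_{(\mathbf x,\mathbf y)}$ at $\gamma$, which may be negative, is smaller than the number of the factors $\mathsf f_x(\cdot+2K)$, $\mathsf f_y$ having a pole at $\gamma$. Every pole of $\mathsf g_{xy}$ lies in $P_{xy}$.

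**Contours.** For $x\ne y$, let $\phi_{xy}$ be the direction of $y-x$. On the diagonal, put $\phi_{aa}=\alpha_a+K$ for type $\mathsf w$ and $\phi_{vv}=\phi_{vv'}$ for type $\mathsf v$. Lemma 8 shows that $\phi_{xy}\notin P_{xy}$. The *sector* $s_{xy}$ is the component of $(\mathbb R/4K\mathbb Z)\setminus P_{xy}$ containing $\phi_{xy}$.

Let $\Gamma_{xy}$ be any simple closed curve going once upwards around $\mathbb T(k)$ and meeting the real axis only in $s_{xy}$. For $k=0$, it runs from $-i\infty$ to $i\infty$ and is vertical near both ends.

**Constants.** If $x,y$ have type $\mathsf w$ and lie in the same decoration, put $C_{xy}=-\frac14(-1)^{n(x,y)}$. Here $n(x,y)$ counts the clockwise edges on the counterclockwise arc of the inner cycle from $x$ to $y$, and $n(x,x)=0$. In all other cases put $C_{xy}=0$.

**Theorem 5.** *Define*
$$M_{xy}=\frac{ik'}{8\pi}\int_{\Gamma_{xy}}\mathsf g_{xy}(u)\,du+C_{xy}.\tag{4}$$

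1. *We have*
$$\mathsf KM=M\mathsf K=\mathrm{Id}.\tag{5}$$
2. *Let $H$ be the function of Appendix A. Let $\mathcal C_{xy}$ be a contractible counterclockwise contour which avoids $\Gamma_{xy}$ and encloses the poles of $\mathsf g_{xy}$ and $H$. Then*
$$M_{xy}=\frac{ik'}{8\pi}\oint_{\mathcal C_{xy}}\mathsf g_{xy}(u)H(u)\,du+C_{xy}.\tag{6}$$
3. *If $k\neq0$, there is a constant $B$ depending only on $k$ such that*
$$|M_{xy}|\le B\,e^{-m|x-y|},\qquad m=1/\cosh(\pi K'/K).\tag{7}$$
*In this case $M$ is the only left or right inverse of $\mathsf K$ with bounded coefficients.*

These contours are those of [BdTR2]. The pairs with $\sigma_x=\sigma_y$ are the three exceptional cases of that paper. For them, (8) below gives $s_{aa}=(\alpha_a,\alpha_a+2K)$ and $s_{vv}=s_{vv'}=(\alpha_a,\alpha_a+2\theta)$, which are its conventions. For all other pairs, [BdTR2] takes an arc of length at least $2K$ avoiding $P_{xy}$, and the next lemma applies.

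**Lemma 6.** *If $\sigma_x\ne\sigma_y$, then $s_{xy}$ has length at least $2K$, and it is the only component of $(\mathbb R/4K\mathbb Z)\setminus P_{xy}$ with this property.*

Lemma 6 serves only for this comparison and is proved in Appendix D.

#### 3.2.1 Preliminaries: monotonicity along straight lines

Let $\lambda$ be a real function on directions with $\lambda(\alpha+2K)=-\lambda(\alpha)$. Its sum around any rhombus vanishes. So there is a function $h$ on the vertices of $\mathsf G^\diamond$, unique up to a constant, which increases by $\lambda(\alpha)$ along every step $\vec\alpha$. Parallel sides carry equal increments, so $h$ extends to a continuous function on the plane, affine on each rhombus. We call $h$ the *primitive* of $\lambda$.

**Lemma 7.** *Let $\phi$ be a direction, and let $\Lambda:[-1,1]\to\mathbb R$ be odd and nondecreasing. Then the primitive of $\alpha\mapsto\Lambda(\langle\vec\alpha,\vec\phi\rangle)$ is nondecreasing along every line of direction $\phi$.*

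*Proof.* It suffices to work in one closed rhombus. Choose the signs and the order of its side vectors so that $\vec\phi=s_1\vec\alpha_1+s_2\vec\alpha_2$ with $s_1\ge s_2\ge0$. The numbers $c_j=\langle\vec\alpha_j,\vec\phi\rangle$ satisfy
$$c_1\pm c_2=(s_1\pm s_2)\bigl(1\pm\langle\vec\alpha_1,\vec\alpha_2\rangle\bigr)\ge0 .$$
Thus $c_1\ge|c_2|$, and so $\Lambda(c_1)\ge|\Lambda(c_2)|$. The derivative in direction $\phi$ is $s_1\Lambda(c_1)+s_2\Lambda(c_2)\ge0$. $\square$

#### 3.2.2 Obtaining the sectors from the cells

For a direction $\gamma$, let $h_\gamma$ be the primitive of $\mathbf 1_{\{\gamma\}}-\mathbf 1_{\{\gamma+2K\}}$. By Lemma 7 with $\Lambda=\mathbf 1_{\{1\}}-\mathbf 1_{\{-1\}}$, it is nondecreasing in direction $\gamma$. On a cell with a side parallel to $\vec\gamma$, it is the affine coordinate along that side, up to a constant. On every other cell it is constant.

The function $\mathsf e_\alpha$ has a simple zero at $\alpha$, a simple pole at $\alpha+2K$, and no other zero or pole. The only pole of $\mathsf f_a$ is $\alpha_a+2K$, and it is simple. Therefore:

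- The order of $\mathsf e_{(\mathbf x,\mathbf y)}$ at $\gamma$ is $h_\gamma(\mathbf y)-h_\gamma(\mathbf x)$.
- The factor $\mathsf f_x(\cdot+2K)$ has a pole at $\gamma$ exactly when a side of $\sigma_x$ leaves $\mathbf x$ in direction $\gamma$. The indicator of this event is $\max_{\overline{\sigma_x}}h_\gamma-h_\gamma(\mathbf x)$.
- The factor $\mathsf f_y$ has a pole at $\gamma$ exactly when a side of $\sigma_y$ leaves $\mathbf y$ in direction $\gamma+2K$. The indicator of this event is $h_\gamma(\mathbf y)-\min_{\overline{\sigma_y}}h_\gamma$.

Combining the three,
$$\gamma\in P_{xy}\iff \min_{\overline{\sigma_y}}h_\gamma<\max_{\overline{\sigma_x}}h_\gamma .\tag{8}$$

For distinct cells $\sigma,\tau$, let $A(\sigma,\tau)$ be the set of directions of the vectors $q-p$ with $p\in\sigma$ and $q\in\tau$. These vectors form a convex set not containing $0$, so $A(\sigma,\tau)$ is an arc of length at most $2K$, possibly a single point.

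**Lemma 8.** *We always have $\phi_{xy}\notin P_{xy}$. Let $\sigma\neq\tau$ be cells with $x\in\overline\sigma$ and $y\in\overline\tau$. Then $A(\sigma,\tau)$ avoids $P_{xy}$. If moreover $\sigma_x\ne\sigma_y$, then $A(\sigma,\tau)\subset s_{xy}$.*

*Proof.* Let $p\in\sigma$ and $q\in\tau$, and let $\gamma$ be the direction of $q-p$. The segment from $p$ to $q$ leaves $\sigma$ at a point $p'$ and enters $\tau$ at a point $q'$. Since the cells are convex and disjoint, $p'$ comes no later than $q'$.

Either $h_\gamma$ is constant on $\sigma$, or the segment is parallel to a side of $\sigma$ and leaves when the coordinate $h_\gamma$ reaches its maximum. The same holds backwards in $\tau$. By monotonicity,
$$\max_{\overline\sigma}h_\gamma=h_\gamma(p')\le h_\gamma(q')=\min_{\overline\tau}h_\gamma .$$
As $\sigma_x\subset\overline\sigma$ and $\sigma_y\subset\overline\tau$, (8) gives $\gamma\notin P_{xy}$.

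Suppose that $\sigma_x\ne\sigma_y$. Applying this to the cells $\sigma_x,\sigma_y$ shows that $\phi_{xy}\notin P_{xy}$. The arc $A(\sigma,\tau)$ avoids $P_{xy}$ and has $\phi_{xy}$ in its closure, so it lies in $s_{xy}$.

If $\sigma_x=\sigma_y$, then by (8) the set $P_{xy}$ consists of the directions parallel to a side of this cell, and $\phi_{xy}$ is not one of them. $\square$

#### 3.2.3 Proof of parts 1 and 2 of Theorem 5

By Cauchy's theorem, $M_{xy}=I_{xy}(\phi)+C_{xy}$ for every $\phi\in s_{xy}$. A flip at $z$ multiplies the row and column $z$ of $C$, and hence of $M$, by $-1$, as it does for $\mathsf K$. So we may normalize triangles when computing an entry of $\mathsf KM$.

**The columns of $M$ on a triangle.** Fix $y$ and a normalized triangle $(a,v,b)$. Put $\phi=\phi_{vy}$ and $\psi(x)=I_{xy}(\phi)$. We claim that
$$\begin{gathered}M_{ay}=\psi(a)+C_{by},\qquad M_{by}=\psi(b)+C_{by},\qquad M_{vy}=\psi(v),\\ M_{v'y}=\psi(v')\quad\text{if }y\neq v.\end{gathered}\tag{9}$$

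First, $C_{by}=C_{ay}+\frac12\delta_{ay}$. Indeed, for $y\ne a$ on the inner cycle, the arcs from $a$ and from $b$ to $y$ differ by the counterclockwise edge $ab$. For $y=a$, the number $n(b,a)$ is odd by admissibility. For all other $y$ both sides vanish.

It thus suffices to show, for the pairs $(x,y)$ in (9), that $I_{xy}(\phi_{xy})=\psi(x)$, with an extra $\frac12$ on the right when $x=y=a$.

- *Suppose that $y\notin R$.* Then $\phi\in A(R,\sigma_y)$, so Lemma 8 gives $\phi\in s_{xy}$ for all $x\in\{a,b,v,v'\}$ other than $y$. If $x=y=b$, then $\phi\in(\beta,\beta+2K)=s_{bb}$. If $x=y=a$, then $\phi\in(\alpha-2K,\alpha)$, and Lemma 9 of Appendix B gives $I_{aa}(\phi_{aa})=\frac14=\psi(a)+\frac12$.

- *Suppose that $y\in\{v,v'\}$.* Then $\phi=\alpha+\theta$ points into $R$ from both $a$ and $b$, so $\phi\in s_{ay}\cap s_{by}$ by Lemma 8. For $x=v$ there is nothing to prove. For $x=y=v'$ both integrals vanish by Lemma 9.

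This proves (9).

**Rows of type $\mathsf w$.** By (9) and (3),
$$M_{ay}+M_{by}-M_{vy}=2C_{by}.$$
Let $(a_-,v_-,a)$ be the other triangle containing $a$. Since degrees in $\mathsf G$ are at least $3$, flips at $a_-$ and $v_-$ normalize it without affecting $(a,v,b)$. Using the last identity on both triangles,
$$(\mathsf KM)_{ay}=(M_{by}-M_{vy})-(M_{a_-y}-M_{v_-y})=2C_{by}-2C_{ay}=\delta_{ay}.$$

**Rows of type $\mathsf v$.** For $y\ne v$, (9) and (3) give
$$(\mathsf KM)_{vy}=\psi(a)-\psi(b)+\mathsf K_{vv'}\psi(v')=0 .$$
For $y=v$ we have $\phi=\alpha+\theta$ and $M_{v'v}=I_{v'v}(\phi+2K)$. The integrands involved have poles only at directions parallel to the sides of $R$. Put
$$J=I_{av}-I_{bv}=(I_{aa}-I_{bb})+(I_{ab}-I_{ba}).$$
By (3) at $\phi+2K$, we get $(\mathsf KM)_{vv}=J(\phi)-J(\phi+2K)$. The second bracket of $J$ is $2K$-periodic by (2). By Lemma 9, the first equals $\frac12$ at $\phi$ and $-\frac12$ at $\phi+2K$. Hence $(\mathsf KM)_{vv}=1$, and $\mathsf KM=\mathrm{Id}$.

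**Left inverse.** For $x\ne y$, the sum $n(x,y)+n(y,x)$ is odd whenever it is defined, so $C_{yx}=-C_{xy}$. With (2), this gives $M_{yx}=-M_{xy}$. The diagonal of $M$ vanishes by Lemma 9. Transposing $\mathsf KM=\mathrm{Id}$ now completes the proof of (5).

**The second expression.** Cut $\mathbb T(k)$ along $\Gamma_{xy}$. On the resulting annulus, which is a strip if $k=0$, the function $H$ is single-valued. By (A.4), its values on the right boundary exceed those on the left by $1$. Deforming $\mathcal C_{xy}$ to the boundary turns (6) into (4). $\square$

### 3.3 Exponential decay and uniqueness

We now prove part 3 of Theorem 5. Let $k\ne0$ and $L=\pi K'/K$. Suppose first that the cells $\sigma=\sigma_x$ and $\tau=\sigma_y$ are distinct.

**Choice of the contour.** Take $p\in\overline\sigma$ and $q\in\overline\tau$ at minimal distance $r$. If $r>0$, let $\phi$ be the direction of $q-p$. If $r=0$, let $\phi$ be the midpoint of $A(\sigma,\tau)$, which makes at most a right angle with every direction in this arc. In both cases:

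- $q=p+r\vec\phi$;
- $\phi$ lies in the closure of $A(\sigma,\tau)$, hence in the closure of $s_{xy}$;
- the function $\ell=\langle\cdot,\vec\phi\rangle$ is maximal on $\overline\sigma$ at $p$ and minimal on $\overline\tau$ at $q$.

**The exponential.** Let $u=\phi+2iKt/\pi$ with $0<|t|\le L$. By (A.3),
$$-\log|\mathsf e_\alpha(u)|=\Lambda(\langle\vec\alpha,\vec\phi\rangle),\qquad \Lambda(c)=\sum_{n\in\mathbb Z}\operatorname{artanh}\frac{c}{\cosh(t+2nL)} .$$
Let $h$ be the primitive of this function of $\alpha$, so that $|\mathsf e_{(\mathbf x,\mathbf y)}(u)|=e^{h(\mathbf x)-h(\mathbf y)}$.

Every term of $\Lambda$ is odd and increasing, and the term $n=0$ has derivative at least $m$. So Lemma 7 applies to $\Lambda(c)-mc$. The corresponding primitive is $h-m\ell$, whence
$$h(q)-h(p)\ge mr .$$
Moreover, $\Lambda(c)$ has the sign of $c$. On a closed cell, the affine functions $h$ and $\ell$ therefore have increments of the same sign along each side, and they attain their extrema at the same points. Thus $h(p)=\max_{\overline\sigma}h$ and $h(q)=\min_{\overline\tau}h$.

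**The two other factors.** Put $\kappa=\sqrt{1+1/k'}$. From $\operatorname{nc}^2=1+\operatorname{sc}^2$ we get $|\mathsf f_a|\le\kappa\max(1,|\mathsf e_{\alpha_a}|)$. Each of $\mathsf f_x,\mathsf f_y$ has at most two such terms, and $\mathsf e_\alpha(u+2K)=1/\mathsf e_\alpha(u)$. Hence
$$|\mathsf f_x(u+2K)|\le2\kappa\, e^{h(p)-h(\mathbf x)},\qquad |\mathsf f_y(u)|\le2\kappa\, e^{h(\mathbf y)-h(q)} .$$
Multiplying the three factors,
$$|\mathsf g_{xy}(u)|\le4\kappa^2e^{h(p)-h(q)}\le4\kappa^2e^{-mr}.$$
This bound is uniform in $t$, so $\phi$ is not a pole of $\mathsf g_{xy}$. Since $\phi\in\overline{s_{xy}}$, we may integrate along the vertical line through $\phi$, which has length $4K'$. We obtain
$$|M_{xy}-C_{xy}|\le\tfrac2\pi(1+k')K'\,e^{-mr}.$$
As $r\ge|x-y|-4$, and $C_{xy}=0$ when $|x-y|>1$, this proves (7) for distinct cells. The remaining entries are $M_{xx}=0$ and $M_{vv'}$. By (9) and (3), the latter equals $M_{av'}+M_{bv'}$ after normalization. So (7) holds for all pairs.

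**Uniqueness.** By the assumption on the angles, the rhombi have area bounded below. A disc of radius $\rho$ thus contains $O(\rho^2)$ vertices, and by (7) the rows of $M$ are summable. Let $N$ be bounded with $\mathsf KN=\mathrm{Id}$. Each row of $\mathsf K$ has at most four nonzero entries, of modulus at most $1$, so the double sums defining $M\mathsf KN$ converge absolutely. Therefore
$$N=(M\mathsf K)N=M(\mathsf KN)=M .$$
The case $N\mathsf K=\mathrm{Id}$ follows by transposition. $\square$

## Appendix A. Classical facts on elliptic functions

The following can be found in [AS, Chapters 16–17] and [La]. Translation by $2K$ or by $2iK'$ multiplies each of $\operatorname{sc}$ and $\operatorname{nc}$ by a sign. Modulo these translations, both functions have one simple pole, at $K$, and $\operatorname{sc}$ has one simple zero, at $0$. Furthermore,
$$\operatorname{nc}(z+2K)=-\operatorname{nc}z,\qquad \operatorname{nc}(z+K)=-\frac{\operatorname{dn}z}{k'\operatorname{sn}z},\qquad \operatorname{sc}(z+K)\operatorname{sc}z=-\frac1{k'},\tag{A.1}$$
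$$\operatorname{cn}(s-t)=\operatorname{cn}s\operatorname{cn}t+\operatorname{sn}s\operatorname{sn}t\operatorname{dn}(s-t).\tag{A.2}$$

Let $k\ne0$ and $L=\pi K'/K$. Jacobi's products [DLMF, §§20.5, 22.2] give
$$\sqrt{k'}\operatorname{sc}\frac{K\zeta}\pi=\tan\frac\zeta2\ \prod_{n\ge1}\frac{(1-e^{i\zeta-2nL})(1-e^{-i\zeta-2nL})}{(1+e^{i\zeta-2nL})(1+e^{-i\zeta-2nL})}.$$
The modulus of the right side is $\prod_{n\in\mathbb Z}|\tan(\frac\zeta2+inL)|$. For real $s,t$ we have $|\tan\frac{s+it}2|^2=\frac{\cosh t-\cos s}{\cosh t+\cos s}$, and so
$$-\log\Bigl|\sqrt{k'}\operatorname{sc}\frac{K(s+it)}\pi\Bigr|=\sum_{n\in\mathbb Z}\operatorname{artanh}\frac{\cos s}{\cosh(t+2nL)} .\tag{A.3}$$

These facts remain true for $k^2<0$. Indeed, let $k^*\in(0,1)$ be given by $k^{*2}=-k^2/k'^2$. Then [AS, 16.10 and 17.4.17]
$$\operatorname{nc}(z|k)=\operatorname{dc}(k'z|k^*),\quad k'\operatorname{sc}(z|k)=\operatorname{sc}(k'z|k^*),\quad K(k^*)=k'K,\quad K'(k^*)=k'K',$$
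and (A.2) holds for every modulus.

For $0<k^2<1$, the function $H$ of [BdTR2] is
$$H(u)=\frac{K'}\pi Z\Bigl(\frac u2\Bigr)+\frac u{4K},$$
where $Z$ is Jacobi's zeta function. For $k^2<0$ it is $H(k'u|k^*)$, and for $k=0$ it is $u/(2\pi)$. From $Z(z+2K)=Z(z)$ and $Z(z+2iK')=Z(z)-i\pi/K$ we get
$$H(u+4K)=H(u)+1,\qquad H(u+4iK')=H(u),\tag{A.4}$$
the second relation being void for $k=0$.

## Appendix B. Two explicit integrals

**Lemma 9.** *For $a$ of type $\mathsf w$, the function $I_{aa}$ equals $\frac14$ on $(\alpha_a,\alpha_a+2K)$ and $-\frac14$ on $(\alpha_a-2K,\alpha_a)$. For $v$ of type $\mathsf v$, the function $I_{vv}$ vanishes at $\phi_{vv}$ and at $\phi_{vv}+2K$.*

*Proof.* Let $\phi\in(\alpha_a,\alpha_a+2K)$. Between the vertical lines through $\phi-2K$ and $\phi$, the only pole of $\mathsf g_{aa}$ is $\alpha_a$. By (A.1), its residue is $-2/k'$. Hence $I_{aa}(\phi)-I_{aa}(\phi-2K)=\frac12$, and the two integrals are opposite by (2).

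Next, normalize the triangle of $v$, so that $\phi_{vv}=\alpha+\theta$. The function
$$F(z)=\mathsf f_v(\phi_{vv}+z)=\operatorname{nc}\tfrac{z+\theta}2+\operatorname{nc}\tfrac{z-\theta}2$$
is even and satisfies $F(z+4K)=-F(z)$. Thus $F(z+2K)F(z)$ is odd, and $I_{vv}(\phi_{vv})=0$. The other value follows from (2). $\square$

## Appendix C. Proof of Lemma 3

We assign angles modulo $8K$ to all vertices of $\mathsf G^{\mathrm F}$ by prescribing
$$\alpha_y-\alpha_x=\omega(x,y)+4K\operatorname{co}(x,y),$$
where
$$\omega(a,v)=\omega(v,b)=\theta,\qquad \omega(b,a)=-2\theta,\qquad \omega(v,v')=-2K .$$
The increments prescribed for $(v,v')$ and $(v',v)$ are opposite, as they must be. These prescriptions imply (1), so it suffices to check that they add up to $0$ modulo $8K$ around each face.

- Counterclockwise around a triangle, $\omega$ sums to $0$ and $\operatorname{co}$ is even.
- Clockwise around an inner cycle, $\omega$ sums to $-4K$ and $\operatorname{co}$ is odd.
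- The clockwise boundary of any other face consists of pieces $(a,v,v',b')$. Each piece contributes $2\theta-2K$, which is minus the angle of its rhombus at the centre of the face. So again $\omega$ sums to $-4K$ and $\operatorname{co}$ is odd. $\square$

## Appendix D. Proof of Lemma 6

The existence of an arc of length $2K$ without poles is due to [BdT, Lemmas 17 and 18]. We derive it here from Lemma 7.

*Length.* Suppose that $s_{xy}=(\gamma,\delta)$ with $0<\delta-\gamma<2K$, so that $\gamma,\delta\in P_{xy}$. On a cell, each of $h_\gamma,h_\delta$ is constant or is a coordinate, and they are never coordinates along the same side. They can therefore be varied independently. By (8), there are $p\in\sigma_x$ and $q\in\sigma_y$ with
$$h_\gamma(q)<h_\gamma(p),\qquad h_\delta(q)<h_\delta(p).$$
By Lemma 8, $q=p+s\vec\gamma+t\vec\delta$ with $s,t>0$. Let $\Pi$ be the parallelogram with counterclockwise corners $p$, $p+s\vec\gamma$, $q$, $p+t\vec\delta$.

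Let $X$ be the function $(h_\gamma-h_\gamma(q))/(h_\gamma(p)-h_\gamma(q))$ truncated to $[0,1]$, and define $Y$ from $h_\delta$ in the same way. By Lemma 7, on the four successive sides of $\Pi$ we have $X=1$, $Y=0$, $X=0$, $Y=1$. Stokes' formula gives
$$\iint_\Pi dX\wedge dY=\oint_{\partial\Pi}X\,dY=-1 .$$
However, $dh_\gamma\wedge dh_\delta$ vanishes except on rhombi with sides $\vec\gamma,\vec\delta$, where it is positive. So $dX\wedge dY\ge0$, a contradiction.

*Uniqueness.* For any two points $x,y$ of the plane,
$$x-y=\sum\bigl(h_\gamma(x)-h_\gamma(y)\bigr)\vec\gamma ,$$
where the sum takes one $\gamma$ from each pair of opposite directions. Indeed, this holds along each edge of $\mathsf G^\diamond$, and both sides are affine on each rhombus.

For our vertices $x,y$, choose the representatives so that all coefficients are nonnegative. By (8), every $\gamma$ with a positive coefficient lies in $P_{xy}$. If an open half-circle $S$ avoids $P_{xy}$, it follows that $x-y$ lies in the complementary closed half-plane. Thus $\phi_{xy}\in\overline S$, and therefore $S\subset s_{xy}$. $\square$
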